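# Uniqueness holds in the one-dimensional Hughes model exactly for affine costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study entropy solutions of the one-dimensional Hughes model for pedestrian flow with an increasing convex cost. We prove that uniqueness holds for all bounded data if and only if the cost is affine.

For affine costs, the cumulative density obeys a comparison principle. This gives uniqueness and stability in the presence of non-classical shocks, with no bound on the variation, and convergence of the whole sequence of many-particle approximations. For every other cost, we construct a datum with two entropy solutions.

Finally, for the original choice $v=1-\rho$, $c=1/v$, we exhibit a Riemann datum with infinitely many $BV$-regular solutions, all with Lipschitz turning curves.

## 1 Introduction

Hughes' model [11] describes a crowd whose members choose an exit by evaluating the current congestion along each route. We refer to [1] for a survey.

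### 1.1 Route choice in a corridor

In a corridor with two exits, a turning curve separates the agents heading left from those heading right. Its position depends on the whole density. Agents overtaken by the curve reverse their direction, which produces non-classical shocks. Our goal is to decide when the initial density determines this evolution.

### 1.2 A state of the art

Entropy solutions and Riemann problems were studied in [2, 10]. The first existence theorems [3, 9] concern data for which nobody crosses the turning curve.

Andreianov, Rosini and Stivaletta [6] proved existence for all bounded data and affine costs. They showed that a subsequence of a many-particle approximation converges. Andreianov and Girard [5] gave a second proof by a fixed-point argument. Storbugt [16] obtained weak solutions for much more general costs, with a continuous turning curve of bounded variation; see also the account in [4].

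Uniqueness is known for symmetric solutions [3]. For affine costs and $BV$ data, it is also known among solutions whose traces on the turning curve vanish [6, 4]. The general case is listed as open in [15, §2.3]. For a *prescribed* turning curve, uniqueness of the density is known if the curve is Lipschitz [5], and [4] points out that it is unresolved in the setting of [16].

### 1.3 The model

Let $\mathfrak C:=(-1,1)$ and $f(\rho):=\rho\,v(\rho)$. The model reads

$$\rho_t+\big(\operatorname{sign}(x-\xi(t))\,f(\rho)\big)_x=0,\qquad \rho(0,\cdot)=\bar\rho,\tag{1.1}$$

$$\int_{-1}^{\xi(t)}c(\rho(t,x))\,dx=\int_{\xi(t)}^1c(\rho(t,x))\,dx.\tag{1.2}$$

We pose (1.1) on $\mathbb R$. By [6, §3], this is equivalent to the usual Dirichlet conditions at the exits. We fix $R\in(0,\rho_{\max}]$ and make the standing assumptions of [6]:

- **(V)** $v\in C^2([0,\rho_{\max}])$, $v(0)>0=v(\rho_{\max})$ and $f''<0$;
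- **(C)** $c\in C^2([0,R])$, $c(0)=1$, $c'\ge0$ and $c''\ge0$;
- **(I)** $\bar\rho\colon\mathbb R\to[0,R]$ is measurable and vanishes outside $\mathfrak C$.

Note that (V) implies $v'<0$. We put $V:=\max|f'|$ and

$$B[u](x):=\int_{-1}^xc(u)-\int_x^1c(u).$$

Since $\partial_xB[u]\ge2$ in $\mathfrak C$, the function $B[u]$ has exactly one zero $\Xi[u]\in\mathfrak C$, and this zero depends continuously on $u\in L^1$. Equation (1.2) says that $\xi(t)=\Xi[\rho(t)]$.

### 1.4 Summary of the results and outline of the paper

Section 2 states the results. Section 3 treats affine costs. It uses the cumulative density and the Lax–Hopf formula [14], a familiar tool in traffic theory [8].

Section 4 introduces a splitting scheme. Its convergence also gives existence for general costs, for which we claim no novelty in view of [16]. What we need is the freedom to steer the scheme during a vanishing initial time interval. Section 5 uses this freedom to produce two solutions for every non-affine cost.

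Section 6 treats Hughes' own cost. There, non-uniqueness comes from an unstable self-similar solution, an idea familiar from fluid mechanics [12].

## 2 Main results

**Definition.** Let $\xi$ be a continuous curve. A *$\xi$-solution* is a function $\rho\in C([0,\infty);L^1(\mathbb R))$, with values in $[0,R]$ and with $\rho(0)$ compactly supported, such that

$$\iint\Big(|\rho-\kappa|\varphi_t+\operatorname{sign}(x-\xi)\operatorname{sign}(\rho-\kappa)\big(f(\rho)-f(\kappa)\big)\varphi_x\Big)dx\,dt+2\int f(\kappa)\varphi(t,\xi(t))\,dt\ge0\tag{2.1}$$

for all $\kappa\in[0,\rho_{\max}]$ and all non-negative $\varphi\in C_c^\infty((0,\infty)\times\mathbb R)$. The pair $(\rho,\xi)$ is an *entropy solution* of (1.1)–(1.2) if moreover $\rho(0)=\bar\rho$ and $\xi(t)=\Xi[\rho(t)]$ for all $t$.

This is the open-end definition of [6], except that we do not require $\xi$ to be Lipschitz.

**Theorem 1 (Sharp criterion).** *Assume (V) and (C). The following are equivalent:*

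1. *$c$ is affine on $[0,R]$;*
2. *every datum satisfying (I) has at most one entropy solution;*
3. *every datum satisfying (I) has an entropy solution with a Lipschitz turning curve.*

Thus, with or without the Lipschitz requirement, the model is uniquely solvable for all bounded data exactly when the cost is affine. Theorem 1 follows from the next two theorems. We write

$$N(t,x):=\int_{-\infty}^x\rho(t,y)\,dy,\qquad \|u\|_*:=\sup_{a<b}\Big|\int_a^bu\Big|\le\|u\|_{L^1}.$$

**Theorem 2 (Affine costs).** *Assume (V), and let $c=1+\alpha\rho$ with $\alpha\ge0$. Every datum satisfying (I) has exactly one entropy solution, and its turning curve is Lipschitz. For any two solutions, $t\mapsto\max_x(N_1-N_2)(t,x)$ is non-increasing. If $\delta:=\|\bar\rho_1-\bar\rho_2\|_*>0$, then for all $t>0$*

$$\|\rho_1(t)-\rho_2(t)\|_*\le\delta,\qquad|\xi_1(t)-\xi_2(t)|\le\alpha\delta,\tag{2.2}$$

$$\|\rho_1(t)-\rho_2(t)\|_{L^2(\mathfrak C)}^2\le C\delta\Big(\frac1t+\log\Big(e+\frac1\delta\Big)\Big),\tag{2.3}$$

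*where $C$ depends only on $f$ and $\alpha$.*

Under the extra hypothesis $v'+\rho v''\le0$, it is proved in [6] that the many-particle approximations converge to an entropy solution along a subsequence. The proof applies to every subsequence, so Theorem 2 shows that the whole sequence converges.

**Theorem 3 (Non-affine costs).** *Assume (V) and (C), and suppose that $c$ is not affine on $[0,R]$.*

*(i) Some datum satisfying (I) has two entropy solutions that differ on every time interval $(0,T)$. Both turning curves are continuous and locally of bounded variation.*

*(ii) Some datum satisfying (I) has no entropy solution with a Lipschitz turning curve.*

The datum in (i) has infinite variation, and we do not claim that its two turning curves are Lipschitz. For Hughes' own cost, uniqueness fails even for the simplest data and for regular solutions.

**Theorem 4 (A Riemann problem).** *Let $v=1-\rho$ and $c=1/v$. There are $\rho_L\in(0.98,0.99)$, $x_0\in\mathfrak C$ and $T>0$ such that the datum*

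$$\bar\rho=\rho_L\mathbf 1_{(-1,x_0)}+0.95\,\mathbf 1_{(x_0,1)}$$

*has infinitely many entropy solutions on $[0,T]$ with $\rho\in L^\infty(0,T;BV(\mathbb R))$ and $\xi\in C^{1,1}([0,T])$.*

We do not decide whether (2.3) can be improved to a Lipschitz estimate in $L^1$, nor whether uniqueness holds for $BV$ data and nearly affine costs.

## 3 Comparison and stability (proof of Theorem 2)

Let $S_t^\pm$ be the entropy semigroups of $u_t\pm f(u)_x=0$, and set $L(p):=\max_{0\le r\le\rho_{\max}}(f(r)-pr)$. We use the following classical facts [7, 13, 14].

- **(K1)** The semigroups conserve mass, obey the maximum principle and do not increase the variation. Entropy solutions are locally unique, with propagation speed at most $V$.
- **(K2)** Oleinik's estimate holds: $\pm\partial_xS_t^\pm u\ge-C/t$. Hence $\operatorname{TV}(S_t^\pm u;[a,b])\le R+C(b-a)/t$.
- **(K3)** If $N_0$ is the cumulative function of $u$, those of $S_t^+u$ and $S_t^-u$ are, respectively,
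$$\max_{|p|\le V}\{N_0(x-pt)-tL(p)\}\quad\text{and}\quad\min_{|p|\le V}\{N_0(x+pt)+tL(p)\}.$$

Let $\rho$ be a $\xi$-solution. Taking $\kappa=0$ and $\kappa=\rho_{\max}$ in (2.1) gives (1.1) in the sense of distributions. Hence $N$ is Lipschitz and

$$N_t=-\operatorname{sign}(x-\xi)f(N_x),\qquad |N_t|\le f(N_x)\le VN_x\quad\text{a.e.}\tag{3.1}$$

In particular, the support of $\rho$ spreads at speed at most $V$. Moreover, $N_t+pN_x\ge-L(p)$ and $N_t-pN_x\le L(p)$ a.e. By Fubini's theorem and continuity,

$$N(t-s,x-ps)-sL(p)\le N(t,x)\le N(t-s,x+ps)+sL(p)\tag{3.2}$$

for all $x$, all $p$ and $0<s\le t$. These inequalities hold regardless of the position of the curve.

If the backward cone with vertex $(t,x)$, height $s$ and speed $V$ lies to the right of the curve, then (K1) and (K3) show that the first inequality in (3.2) is an equality for some $|p|\le V$. If the cone lies to the left, the same is true of the second inequality.

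For a $\xi_1$-solution $\rho_1$ and a $\xi_2$-solution $\rho_2$, put $w:=N_1-N_2$ and $m(t):=\max_xw(t,x)$. The maximum exists because $w(t,\cdot)$ is constant near $\pm\infty$, and $m$ is continuous.

Call $t_*>0$ a *record time* if $m(t)<m(t_*)$ for all $t<t_*$ close to $t_*$. If there is no record time, then $m$ is non-increasing.

**Lemma 5.** *At a record time, every maximum point $x$ of $w(t_*,\cdot)$ satisfies $\xi_2(t_*)\le x\le\xi_1(t_*)$.*

*Proof.* Suppose that $x>\xi_1(t_*)$. For small $s$, choose $p$ giving equality in the first inequality of (3.2) for $N_1$. Subtracting the same inequality for $N_2$ yields

$$w(t_*,x)\le w(t_*-s,x-ps)\le m(t_*-s)<m(t_*).$$

If $x<\xi_2(t_*)$, argue in the same way with the second inequality, choosing $p$ to give equality for $N_2$. ∎

**Corollary 6.** *If $\xi_1\le\xi_2$, then $m$ is non-increasing. In particular, for any continuous curve $\xi$, a $\xi$-solution is determined by its datum.*

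*Proof.* For $\epsilon>0$, the function $\rho_2(t,x-\epsilon)$ is a $(\xi_2+\epsilon)$-solution. By Lemma 5, the pair formed by $\rho_1$ and this function has no record time. Let $\epsilon\to0$. ∎

*Proof of Theorem 2.* Existence is given by [5], or by Proposition 7 below.

We show that $m$ is non-increasing. For $\alpha=0$ we have $\xi_i\equiv0$, and Corollary 6 applies. Let $\alpha>0$. Then

$$B[\rho_i(t)](x)=2x+\alpha\big(2N_i(t,x)-N_i(t,-1)-N_i(t,1)\big).$$

Suppose that $t_*$ is a record time, and let $x$ be a maximum point of $w(t_*,\cdot)$. Lemma 5 gives $B[\rho_1(t_*)](x)\le0\le B[\rho_2(t_*)](x)$. Subtracting,

$$2m(t_*)\le w(t_*,-1)+w(t_*,1).$$

Thus both exits are maximum points. This contradicts Lemma 5, since the turning points lie in $\mathfrak C$. So $m$ is non-increasing.

Exchanging the two solutions gives uniqueness. It also gives the first estimate in (2.2), because $\|\rho_1-\rho_2\|_*=\max w-\min w$. Since $\partial_xB\ge2$, we have

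$$|\Xi[u_1]-\Xi[u_2]|\le\alpha\|u_1-u_2\|_*.$$

This proves the second estimate in (2.2). Combined with (3.1), it shows that $\xi$ is Lipschitz with constant $2\alpha\|f\|_\infty$.

It remains to prove (2.3). Applying (K2) in backward cones that avoid the Lipschitz curve $\xi_i$, we get

$$\operatorname{sign}(x-\xi_i)\,\partial_x\rho_i\ge-C\big(t^{-1}+|x-\xi_i|^{-1}\big)\qquad\text{for }x\ne\xi_i(t).$$

Remove from $\mathfrak C$ the $\delta$-neighbourhoods of $\xi_1(t)$ and $\xi_2(t)$. They contribute at most $4R^2\delta$ to the left side of (2.3). On the remaining intervals, of which there are at most three, both densities have variation at most $C(t^{-1}+\log(e+\delta^{-1}))$. There we integrate $(\rho_1-\rho_2)^2=(\rho_1-\rho_2)w_x$ by parts and use $|w|\le\delta$. ∎

## 4 A splitting scheme

A *control* is a right-continuous step function $\zeta(t)$ with locally finitely many jumps. The density *steered by* $\zeta$ is defined on each step $[s,s']$ by

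$$u(t):=S^-_{t-s}\big(u(s)\mathbf 1_{x<\zeta(s)}\big)+S^+_{t-s}\big(u(s)\mathbf 1_{x>\zeta(s)}\big).\tag{4.1}$$

We write $\zeta=-\infty$ or $\zeta=+\infty$ for any value to the left or to the right of the support. Steered densities have the following properties.

**(S1)** Each summand in (4.1) stays on its own side of $\zeta(s)$. For the second one, this holds because its cumulative function is non-negative and non-increasing in time, and the first is symmetric. Hence mass and upper bounds are preserved, and $\int\eta(u(t))\,dx$ is non-increasing for every convex $\eta$ with $\eta(0)=0$.

**(S2)** Inequality (2.1) holds with $\xi=\zeta$. Indeed, in Kruzhkov's inequality for either summand, the half-line where that summand vanishes contributes $\int f(\kappa)\varphi(t,\zeta)\,dt$, up to terms at the ends of the step. Add the two inequalities and sum over the steps.

**(S3)** Supports spread at speed at most $V$, whatever the control. Pieces of the datum evolve independently as long as their supports stay apart.

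**(S4)** Two densities with the same datum, steered by $\zeta$ and $\tilde\zeta$, satisfy
$$\|N(t)-\tilde N(t)\|_\infty\le2\|f\|_\infty\,\big|\{s\le t:\zeta(s)\ne\tilde\zeta(s)\}\big|.$$
This follows from Corollary 6 where the controls agree, and from $|N_t|\le\|f\|_\infty$ elsewhere.

**Proposition 7.** *Let $\rho^n$ be steered from $\bar\rho$ by controls $\zeta^n$ that are constant on the intervals of partitions with mesh tending to zero. Suppose that*
$$\zeta^n(s)=\Xi[\rho^n(s)]\quad\text{at all nodes }s\ge\epsilon_n,\qquad\text{where }\epsilon_n\to0.$$
*Then, along a subsequence, $\rho^n\to\rho$ in $C([0,T];L^1)$ for every $T$, and $\zeta^n\to\xi$ locally uniformly on $(0,\infty)$. The limit is an entropy solution, and $\xi\in BV(0,T)$ for every $T$.*

*Proof.* **Step I.** The energy $E^n(t):=\frac12\|\rho^n(t)\|_2^2$ is non-increasing. The functions $\frac12\|c''\|_\infty u^2\pm c(u)$ are convex. So in (4.1) the entropy production of $c$ is dominated by $\|c''\|_\infty$ times that of $u^2/2$. The entropy fluxes are bounded. Therefore, for consecutive nodes $\epsilon_n\le s<s'$,

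$$2|\zeta^n(s')-\zeta^n(s)|\le\big|B[\rho^n(s')](\zeta^n(s))\big|\le C(s'-s)+C\big(E^n(s)-E^n(s')\big).\tag{4.2}$$

By the theorems of Helly and Arzelà–Ascoli, we may assume that $E^n\to E$ pointwise and that the cumulative functions converge locally uniformly. Then $\rho^n(t_n)\rightharpoonup\rho(t)$ in $L^2$ whenever $t_n\to t$, and $\rho$ is weakly continuous. With $\omega(t):=C(t-E(t))$, estimate (4.2) gives

$$\limsup_n\operatorname{osc}_{[a,t]}\zeta^n\le\omega(t)-\omega(a^-)\qquad(0<a<t).$$

**Step II.** At distance greater than $V(t-a)$ from the convex hull of $\zeta^n([a,t])$, the function $\rho^n(t)$ coincides with $S^\pm_{t-a}\rho^n(a)$. By (K2), for $t\le T$ it is therefore within $L^1$-distance

$$R\big(\omega(t)-\omega(a^-)+2V(t-a)\big)+o(1)$$

of a function of variation at most $C_T/(t-a)$. The same holds for the weak limit $\rho(t)$. This has two consequences.

- If $E$ is continuous at $t>0$, letting $a\uparrow t$ shows that $\{\rho^n(t)\}_n$ is precompact in $L^1$. Hence $E(t)=\frac12\|\rho(t)\|_2^2$.
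- For any $t_0>0$, letting $a\uparrow t_0$ shows that every sequence $\rho(t_k)$ with $t_k\uparrow t_0$ is precompact. Hence $E(t_0^-)=\frac12\|\rho(t_0)\|_2^2$.

Weak lower semicontinuity gives $\frac12\|\rho(t_0)\|_2^2\le E(t_0^+)$, also for $t_0=0$. Since $E$ is non-increasing, it is continuous and equals $\frac12\|\rho(\cdot)\|_2^2$ everywhere.

**Step III.** The monotone functions $E^n$ now converge locally uniformly. Hence $\rho^n(t_n)\to\rho(t)$ strongly whenever $t_n\to t$. This gives the stated convergences with $\xi:=\Xi[\rho]$. Inequality (2.1) passes to the limit by (S2), and (4.2) bounds the variation of $\xi$. ∎

## 5 Non-affine costs (proof of Theorem 3)

Put $g:=c-1$ and $\mathcal E(u):=\int_{\mathbb R}g(u)\,dx$, and define $q$ by $q'=g'f'$, $q(0)=0$. Under $S^+$, a shock from $0$ to $r$ decreases $\mathcal E$ at the rate

$$\mathsf d(r):=v(r)g(r)-q(r),\qquad\text{and}\qquad\mathsf d'(r)=-v'(r)\big(rg'(r)-g(r)\big)\ge0.$$

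Fix $h\in(0,R)$ such that $g$ is not affine on $[0,h]$. Then $g(h)>0$, $\mathsf d'(h)>0$ and $d:=\mathsf d(h)>0$. In this section, $C$ and $O(\cdot)$ depend only on $f$, $c$ and $h$.

The idea is to make the turning point pass through infinitely many blocks of density $h$, pausing at each one. If it pauses inside a block rather than just behind it, the block loses more cost. Once the block has been passed, this loss pushes the turning point forward, into the next block. Both behaviours are therefore self-sustaining.

We state two propositions, deduce the theorem from them, and then prove them.

### 5.1 Two ingredients

Let $W\ge\max\{1,32V\}$, $0<\Delta\le1/4$ and $0<\sigma\le\Delta/2$. Put

$$\theta:=1-\Delta,\qquad y:=v(h)\theta,\qquad t_W:=\frac W{8V}.$$

Consider the block $u_0:=h\mathbf 1_{[0,W]}$. Under $S^+$, its tail is at $y$ at time $\theta$. Let $u^0$ be steered from $u_0$ by $-\infty$ on $[0,1)$ and by $+\infty$ afterwards. Set

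$$e^0(t):=\mathcal E(u^0(t)),\qquad e^*(t):=\mathcal E(S_t^+u_0).$$

We consider controls equal to $-\infty$ on $[0,\theta)$ and to $+\infty$ on $[1+\sigma,\infty)$. Such a control is

- *lagging* if $\zeta\le y-V\Delta$ on $[(1+\sigma)\theta,1)$;
- *leading* if $y+3V\Delta\le\zeta\le W/4$ on $[(1+\sigma)\theta,1)$.

Nothing is required at the remaining times.

**Proposition 8 (One block).** *Let $u$ be steered from $u_0$ by a lagging or leading control, and let $e(t):=\mathcal E(u(t))$.*

*(a) We have $e\ge e^0-C\sigma$ in the lagging case, and $e\ge e^0-C\Delta$ in the leading case.*

*(b) If $t\le1/\theta$ or $t\ge t_W$, then $e(t)\le e^0(t)+C\Delta$.*

*(c) In the leading case, $e(t)\le e^0(t)-d\Delta+CW\sigma/\Delta$ for $1/\theta\le t\le t_W$.*

**Proposition 9 (Forcing by distant crowds).** *Let $\Lambda\in C^2((0,\infty))$ satisfy $\Lambda(0^+)=0$, with $\Lambda'$ and $t\Lambda''$ bounded. For every small $T>0$ there are data $\rho^\pm$, with values in $[0,R]$ and supports in $\pm[\frac12,\frac34]$, such that*

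$$\mathcal E(S_t^+\rho^+)-\mathcal E(S_t^-\rho^-)=\Lambda(t)\qquad(0<t\le T).$$

### 5.2 Proof of Theorem 3

**Step I: parameters.** Choose in this order $W$ large, $\Delta$ small, $K\in\mathbb N$ large and $\sigma$ small, so that

$$\varepsilon:=\frac1W+\Delta+\frac{W\theta^K}{\Delta}+\frac{W\sigma}{\Delta^2}$$

is sufficiently small in terms of $f$, $c$ and $h$. Then take

$$H\ge\max\Big\{W+V\theta^{-K-1},\ \frac W{\varepsilon\Delta}\Big\},\qquad G:=\frac{3H}\Delta.$$

For $j\in\mathbb Z$, define

$$t_j:=\theta^j,\qquad y_j:=(G+y)t_j,\qquad I_j:=[(1+\sigma)t_{j+1},t_j),\qquad Q_j:=[(G-H)t_j,(G+H)t_j].$$

The cells $Q_j$ are disjoint. Each contains the two disjoint zones

$$Z_j^{\rm lag}:=[\min Q_j,\ y_j-V\Delta t_j],\qquad Z_j^{\rm lead}:=[y_j+3V\Delta t_j,\ (G+W/4)t_j].$$

**Step II: the datum.** On $\overline{I_j}$, put

$$\Lambda_0(t):=2y_j-\frac d2t_j+\sum_{i=j+1}^{j+K}t_i\,(e^*+e^0)(t/t_i),\tag{5.1}$$

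and interpolate linearly between these intervals. Since $0\le e^*,e^0\le CW$,

$$\Lambda_0=2Gt_j+O(\varepsilon Ht_j)\quad\text{on }\overline{I_j}.\tag{5.2}$$

The function $\Lambda_0(t)/t$ is continuous and periodic in $\log t$. Mollifying it in this variable gives a function $\Lambda$ that satisfies the hypotheses of Proposition 9 and $|\Lambda-\Lambda_0|\le\varepsilon t$.

Take the corresponding $T$ and $\rho^\pm$, with $VT\le1/8$. Choose $j_0$ with $t_{j_0}\le T$ and $\max Q_{j_0}\le1/8$, and set

$$\bar\rho(x):=\rho^-(x)+\rho^+(x)+h\sum_{i\ge j_0}\mathbf 1_{[Gt_i,(G+W)t_i]}(|x|).$$

We call the $i$-th piece on the positive half-line *block $i$*, and its mirror image its *twin*.

**Step III: two invariant regimes.** Fix $X\in\{\mathrm{lag},\mathrm{lead}\}$. Say that a point is *allowed* at time $t\in[t_{j+1},t_j)$ if it belongs to $[\min Q_{j+1},\max Q_j]$ and, when $t\in I_j$, also to $Z_j^X$.

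*Claim.* Let $j\ge j_0$ and $t\in[t_{j+1},t_j)$. Let $\rho$ be steered from $\bar\rho$ by a control that lies in $[0,\max Q_{j+K+1}]$ before time $t_{j+K+1}$ and is allowed on $[t_{j+K+1},t)$. Then $\Xi[\rho(t)]$ is allowed at time $t$.

To prove the claim, we first decompose $\rho$. By (S3) and the choice of $H$, the following holds up to time $t$.

- Each block $i\le j+K$ stays in $Q_i$, and its twin stays in $-Q_i$.
- The blocks $i>j+K$ and their twins stay in $\{|x|\le\max Q_{j+K+1}\}$. Their total mass is $O(W\theta^Kt_j/\Delta)=O(\varepsilon t_j)$.
- The two distant crowds stay in $\pm[\frac38,\frac78]$ and evolve by $S^\pm$.

All these groups evolve independently, and the twins evolve by $S^-$.

Let $\rho_i$ be the density of block $i\le j+K$. After the change of variables $(t,x)\mapsto(t/t_i,\,x/t_i-G)$, it is a density as in Proposition 8, of type $X$, up to the present time. Write $\mathcal E(\rho_i(t))=t_ie_i(t/t_i)$.

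The blocks $i<j$ have not yet been reached, so their contributions to $B:=B[\rho(t)]$ cancel those of their twins. Therefore, for $x\in[\min Q_{j+1},\max Q_j]$,

$$B(x)=2x-\Lambda(t)+\sum_{i=j}^{j+K}\Big(t_ie^*(t/t_i)+\int\operatorname{sign}(x-x')\,g(\rho_i(t,x'))\,dx'\Big)+O(\varepsilon t_j).\tag{5.3}$$

The sum is $O(Wt_j/\Delta)=O(\varepsilon Ht_j)$. By (5.2) and the linear interpolation,

$$B(\min Q_{j+1})<0<B(\max Q_j),\qquad\text{and}\qquad B(\min Q_j)<0\ \text{ if }t\in I_j.$$

This proves the claim for $t\notin I_j$.

Now let $t\in I_j$ and $x\in Q_j$. Since $e^*=e^0$ on $[0,1]$, Proposition 8(a),(b) give $(e^*-e_j)(t/t_j)=O(\Delta)$. Inserting (5.1) into (5.3), we obtain

$$B(x)=2(x-y_j)+\frac d2t_j+\Sigma+2\int_{-\infty}^xg(\rho_j(t,x'))\,dx'+O(\varepsilon t_j),\tag{5.4}$$

where

$$\Sigma:=\sum_{i=j+1}^{j+K}t_i\,(e_i-e^0)(t/t_i).$$

The integral in (5.4) is non-negative. It is $O(\Delta t_j)$ for $x\le y_j+3V\Delta t_j$, because $\rho_j(t)$ vanishes to the left of $y_j-V\Delta t_j$.

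*Lagging case.* By (a), $\Sigma\ge-C\sigma t_j/\Delta\ge-C\varepsilon t_j$. Hence

$$B(y_j-V\Delta t_j)\ge(d/2-C\varepsilon)t_j>0.$$

Together with $B(\min Q_j)<0$, this gives $\Xi[\rho(t)]\in Z_j^{\rm lag}$.

*Leading case.* By (a), $\Sigma\ge-Ct_j$. Hence

$$B\big((G+W/4)t_j\big)\ge(W/2-C)t_j>0.$$

To bound $\Sigma$ from above, apply (b) to $i=j+1$ and to the indices with $t/t_i\ge t_W$. For these indices together, $\Delta\sum t_i\le\Delta t_j+t/t_W\le C\varepsilon t_j$. All remaining indices satisfy $1/\theta\le t/t_i\le t_W$, so (c) applies to them. Since $\Delta\sum_{i=j+1}^{j+K}t_i=(\theta-\theta^{K+1})t_j$, we find

$$\Sigma\le\big(-d+C\varepsilon+CW\sigma/\Delta^2\big)t_j\le(-d+C\varepsilon)t_j.$$

Therefore

$$B(y_j+3V\Delta t_j)\le(-d/2+C\varepsilon)t_j<0,$$

and $\Xi[\rho(t)]\in Z_j^{\rm lead}$. The claim is proved.

**Step IV: passage to the limit.** For $n\ge j_0$, set $\zeta^n=0$ on $[0,t_{n+K+1})$. For $n+1\le j\le n+K$, let $\zeta^n$ be a constant belonging to $Z_j^X$ on $[t_{j+1},t_j)$.

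From time $t_{n+1}$ on, use the rule $\zeta^n(s)=\Xi[\rho^n(s)]$ at the nodes of a partition of mesh at most $1/n$. We require the nodes to include $t_{n+1}$ and the endpoints of $I_j$ for $j_0\le j\le n$.

By the claim and induction over the nodes, $\zeta^n$ is allowed on $[t_{n+K+1},t_{j_0})$. Proposition 7 yields an entropy solution with datum $\bar\rho$ such that

$$\xi^X(t)\in Z_j^X\qquad\text{for all }t\in I_j,\ j\ge j_0.$$

The lagging and leading zones are disjoint, which proves (i).

**Step V: proof of (ii).** Take

$$\bar\rho:=h\sum_{k\ge k_0}\mathbf 1_{[\frac12+2^{-2k-1},\,\frac12+2^{-2k}]},$$

with $k_0\ge1$ so large that $\xi(0)=\frac12\mathcal E(\bar\rho)<\frac14$. For any entropy solution and small $t$, the continuous curve $\xi$ stays to the left of the support. Hence $\rho(t)=S_t^+\bar\rho$ and $2\xi(t)=\mathcal E(S_t^+\bar\rho)$.

For any $M$ and all sufficiently small $t$, the $M$ largest blocks are isolated and each has lost the cost $d\,t$. The cost of the rest has not increased. Thus $(\xi(t)-\xi(0))/t\to-\infty$ as $t\downarrow0$. ∎

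### 5.3 Proofs of the two propositions

*Proof of Proposition 8.* For compactly supported densities of equal mass, convexity and integration by parts give

$$\mathcal E(u)-\mathcal E(\tilde u)\le\int g'(u)(u-\tilde u)\,dx\le C\operatorname{TV}(u)\,\|N-\tilde N\|_\infty.\tag{5.5}$$

By (S3), a lagging control may be replaced by $-\infty$ on $[(1+\sigma)\theta,1)$. So (S4) gives $\|N-N^0\|_\infty\le C\sigma$ in the lagging case, and $\|N-N^0\|_\infty\le C\Delta$ in both cases. As $\operatorname{TV}(u^0(t))\le2h$, inequality (5.5) proves (a). It also shows that $e^0$ is Lipschitz with constant $C$.

For $t\le\theta$ we have $e=e^0$. For $\theta\le t\le1/\theta$ we have

$$e(t)\le e(\theta)=e^0(\theta)\le e^0(t)+C\Delta.$$

For $t\ge1/\theta$, the density has evolved by $S^-$ for a time $t-1-\sigma\ge\Delta/2$, and its support lies in an interval of length $W+2Vt$. By (K2),

$$\operatorname{TV}(u(t))\le CW/\Delta\quad\text{if }1/\theta\le t\le t_W,\qquad\operatorname{TV}(u(t))\le C\quad\text{if }t\ge t_W.$$

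The second bound and (5.5) complete the proof of (b).

To prove (c), modify the leading control. Set it equal to $y+3V\Delta$ on $[\theta,(1+\sigma)\theta)$ and to $+\infty$ on $[1,1+\sigma)$. Let $u^1$ be the resulting density and $e^1:=\mathcal E(u^1)$. By (S4), (5.5) and the first variation bound,

$$e\le e^1+CW\sigma/\Delta\qquad\text{on }[1/\theta,t_W].$$

It remains to show that $e^1\le e^0-d\Delta$ on $[1,t_W]$. By finite propagation speed, for $t\le t_W$ the densities $u^0$ and $u^1$ agree on $\{x\ge W/2\}$, and both equal $h$ near $x=W/2$. Introduce

$$\eta(r):=\frac{g(h)}hr-g(r),\qquad P^i(t):=\int_{-\infty}^{W/2}\eta(u^i(t,x))\,dx.$$

The function $\eta$ is concave, is non-negative on $[0,h]$, and vanishes at $0$ and $h$. Since the masses agree, $e^1-e^0=P^0-P^1$.

The entropy flux $\frac{g(h)}hf-q$ of $\eta$ equals $0$ at $0$ and $d$ at $h$. Consequently, under $S^-$, a centred rarefaction from $0$ to $h$ of age $s$ satisfies $\int\eta=d\,s$. This gives $P^0(t)=d\,(t-1)$.

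On $\{x<y+2V\Delta\}$, the function $u^1(1)$ coincides with $S^-_\Delta(h\mathbf 1_{x>y})$, whose fan lies in $[y-V\Delta,y+V\Delta]$. Since $\eta\ge0$, we get $P^1(1)\ge d\Delta$. The entropy inequality for the concave function $\eta$ then gives

$$P^1(t)\ge P^1(1)+d\,(t-1)\ge P^0(t)+d\Delta.$$

This proves (c). ∎

*Proof of Proposition 9.* For a large integer $M$, define $r(s)$ near $h$ by

$$\mathsf d(r(s))=d-\Lambda'(s)/M.$$

This is possible because $\mathsf d'(h)>0$. Moreover, $|r(s)-h|+|s\,r'(s)|\to0$ uniformly as $M\to\infty$. Put $z(s):=\int_0^sv(r(s'))\,ds'$ and consider the segments

$$x(t,s):=z(s)+f'(r(s))(t-s),\qquad0\le t\le s.$$

Since $v(h)-f'(h)=-hv'(h)>0$, for large $M$ the derivative

$$\partial_sx=v(r)-f'(r)+f''(r)\,r'(s)(t-s)$$

has a positive lower bound. The segments therefore fill $\{x>z(t)\}$ without crossing. Assign the value $r(s)$ to the segment with parameter $s$, and the value $0$ to $\{x<z(t)\}$. This defines an entropy solution of $u_t+f(u)_x=0$ with a single shock, from $0$ to $r(t)$.

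Cut its datum off at $x=5VT$. This adds a centred rarefaction, which does not reach the shock before time $T$. The resulting crowd loses cost at the rate $\mathsf d(r(t))$ on $(0,T]$.

Choose $\ell$ so that the block $h\mathbf 1_{[0,\ell]}$ has the same initial cost as this crowd. For large $M$ we have $2VT<\ell<10VT$. Hence the block loses cost at the constant rate $d$ on $(0,T]$.

Let $\rho^+$ consist of $M$ translates of the first crowd, and $\rho^-$ of $M$ reflected translates of the block, with gaps of length $3VT$. Since $M$ does not depend on $T$, they fit into the required intervals for small $T$. The difference of the two costs vanishes initially, and its derivative is $M\big(d-\mathsf d(r(t))\big)=\Lambda'(t)$. ∎

## 6 A case study: Hughes' original cost (proof of Theorem 4)

Here $f=\rho(1-\rho)$ and $c=1/(1-\rho)$, and we may take $R=0.99$. Write

$$\rho_L=1-a,\qquad\rho_R=1-b,\qquad b=\frac1{20},\qquad x_0=\frac{a-b}{a+b},$$

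where $a$ is fixed below. Then $\Xi[\bar\rho]=x_0$.

We seek solutions in which the turning curve moves to the right and emits, at time $\tau$, a density $1-\nu(\tau)$ close to $1/2$. This value travels along a characteristic until it is absorbed, at a time $\Theta(\tau)$, by a classical shock with left state $\rho_L$.

**Step I: a functional equation.** For $\nu$ near $1/2$, define

$$\mathsf s(\nu):=\frac{f(\rho_R)+\nu(1-\nu)}{\nu-b},\qquad D(\nu):=\frac\nu a-\frac a\nu-2\log\frac\nu a,$$

$$F(\nu):=\mathsf s(\nu)\Big(\frac1\nu+\frac1b\Big)+\frac1b-\frac1\nu-2\log\frac\nu b.$$

Direct differentiation gives

$$D'(\nu)=\frac{(\nu-a)^2}{a\nu^2},\qquad F'(\nu)=-\big(\mathsf s(\nu)+2\nu-1\big)\Big(\frac{1/\nu+1/b}{\nu-b}+\frac1{\nu^2}\Big).$$

We have $\mathsf s(\frac12)=\frac{119}{180}$ and $F(\frac12)=27.93\ldots$. The function $z-z^{-1}-2\log z$ is less than $27$ at $z=34$ and greater than $28$ at $z=36$. So we can fix $a\in(\frac1{72},\frac1{68})$ such that $D(\frac12)=F(\frac12)$. Then

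$$D'(\tfrac12)>64,\qquad|F'(\tfrac12)|=\tfrac{119}{180}\cdot\tfrac{476}9<35.$$

Thus $\psi:=D^{-1}\circ F$ is defined near $1/2$, fixes $1/2$, and satisfies $|\psi'|\le0.55$ there.

Let $\mathcal X$ be the set of $\epsilon$-Lipschitz functions on $[0,\infty)$ that equal $1/2$ on $[\frac65,\infty)$. It is complete for the uniform distance. For $\nu\in\mathcal X$, put

$$\Theta_\nu(\tau):=\tau+\frac{(b-a)\int_0^\tau\mathsf s(\nu(\tau'))\,d\tau'+\big(f(\rho_L)+f(\rho_R)\big)\tau}{(\nu(\tau)-a)^2}.\tag{6.1}$$

For $\nu\equiv\frac12$, this function is linear with slope $\mathsf s(\frac12)/(\frac12-a)\in(1.35,1.37)$. Hence $1.3\le\Theta_\nu'\le1.4$ for all $\nu\in\mathcal X$, if $\epsilon$ is small.

Let $\beta$ be any $(\epsilon/5)$-Lipschitz function supported in $[1,\frac65]$. The map

$$\nu\mapsto\psi\circ\nu\circ\Theta_\nu+\beta$$

sends $\mathcal X$ into itself, because $0.55\cdot1.4+0.2<1$. It is a contraction with constant $0.55(1+C\epsilon)$. Its fixed point equals $\frac12+\beta$ on $[1,\frac65]$ and satisfies

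$$D(\nu(\tau))=F\big(\nu(\Theta_\nu(\tau))\big)\tag{6.2}$$

for $0\le\tau\le1$.

Both (6.1) and (6.2) are invariant under rescaling of time. Replace $\nu(\tau)$ by $\nu(1.3\,\tau/T)$, with $T$ small, and write $\Theta:=\Theta_\nu$. Then (6.2) holds whenever $\Theta(\tau)\le T$. Different choices of $\beta$ give different functions $\nu$ on $[0,T]$.

**Step II: the density.** Define

$$\xi(t):=x_0+\int_0^t\mathsf s(\nu(\tau))\,d\tau,\qquad X(t,\tau):=\xi(\tau)+(1-2\nu(\tau))(t-\tau),$$

for $\tau\le t\le\min\{\Theta(\tau),T\}$. Since $\partial_\tau X=\frac{119}{180}+O(\epsilon)>0$, these segments do not cross. They fill the wedge between $\xi$ and the Lipschitz curve $\gamma$ defined by $\gamma(\Theta(\tau)):=X(\Theta(\tau),\tau)$.

Set $\rho:=1-\nu(\tau)$ on the segment with parameter $\tau$. Set $\rho:=\rho_L$ to the left of $\gamma$ and $\rho:=\rho_R$ to the right of $\xi$, apart from the standard rarefactions issuing from $x=\pm1$. For small $T$, these rarefactions do not meet the wedge.

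In the wedge, differentiation in $t$ and $\tau$ shows that

$$\tilde N:=\rho_R(\xi(\tau)-x_0)-f(\rho_R)\tau+(1-\nu(\tau))^2(t-\tau)$$

satisfies $\tilde N_x=\rho$ and $\tilde N_t=f(\rho)$. Formula (6.1) says exactly that $\tilde N=\rho_L(x-x_0)+f(\rho_L)t$ on $\gamma$. Hence the Rankine–Hugoniot condition holds on $\gamma$, with

$$\dot\gamma(\Theta(\tau))=1-a-\nu(\tau).$$

This shock is admissible for the convex flux $-f$, since $\rho_L>1-\nu$.

On the turning curve, the traces are $\rho^-=1-\nu(t)<\rho^+=\rho_R$. By the definition of $\mathsf s$,

$$\dot\xi\,(\rho^+-\rho^-)=f(\rho^+)+f(\rho^-).$$

The contribution of this curve to (2.1) is the integral of $\varphi(t,\xi(t))$ against

$$\dot\xi\big(|\rho^+-\kappa|-|\rho^--\kappa|\big)-\sum_\pm\operatorname{sign}(\rho^\pm-\kappa)\big(f(\rho^\pm)-f(\kappa)\big)+2f(\kappa).$$

This expression equals $4f(\kappa)$ for $\kappa\le\rho^-$, vanishes for $\kappa\ge\rho^+$, and is concave in between. It is therefore non-negative, and (2.1) holds.

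**Step III: the balance of costs.** A primitive of $c'f'$ is $q(\rho)=-\frac1{1-\rho}-2\log(1-\rho)$. The density equals $1/2$ at both exits, so the two exit fluxes cancel in the derivative of $B$. With $t=\Theta(\tau)$, we obtain

$$\begin{aligned}\frac d{dt}B[\rho(t)](\xi(t))={}&\dot\xi\big(c(\rho^-)+c(\rho_R)\big)+q(\rho^-)-q(\rho_R)\\&+\dot\gamma\big(c(\rho_L)-c(1-\nu(\tau))\big)+q(\rho_L)-q(1-\nu(\tau))\\={}&F(\nu(t))-D(\nu(\tau)).\end{aligned}$$

This vanishes by (6.2). Since (1.2) holds initially, it holds on $[0,T]$.

The density has uniformly bounded variation, and $\dot\xi=\mathsf s(\nu)$ is Lipschitz. Different choices of $\beta$ give different traces $\rho^-$, and hence different solutions. ∎
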